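\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\id}{\mathds{1}}
\newcommand{\X}{\mathcal X}
\newcommand{\XX}{\mathbf X}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newenvironment{axiom}[2]{\par\medskip\noindent\textbf{Axiom #1 (#2).}\ }{\par\medskip}

\begin{document}

\title{A Short Proof of the Characterization of\\ Conditional Mean Risk Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conditional mean risk sharing charges each agent the conditional expectation of her loss given the total loss. Jiao, Kou, Liu and Wang proved that it is the only rule satisfying four axioms of fairness and anonymity. Their proof rests on a representation theorem for positive operators, with a separate extension argument for non-negative risks. We give a short proof of the full theorem by applying the axioms to one explicit split of the total loss among three agents and taking a limit. The proof needs no functional analysis, and it covers signed and non-negative risks together on an arbitrary probability space.
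\end{abstract}

\section{Introduction}\label{sec:intro}

A risk sharing rule prescribes how the members of a group divide the sum of their random losses. Such rules underlie peer-to-peer insurance, tontines and mining pools. A prominent example is \emph{conditional mean risk sharing (CMRS)}, under which each agent pays the conditional expectation of her own loss given the total. It appears in \citet{LM94} and was developed as an actuarial rule by \citet{DD12}; see \citet{DDR22} for a comparison with other rules.

The main theorem of \citet{JKLW22} states that CMRS is the only rule satisfying actuarial fairness, risk fairness, risk anonymity and operational anonymity.\footnote{For axiomatizations of other rules, see \citet{DRCD23} on quantile-based rules and \citet{DKV24} on uniform, proportional and linear rules. \citet{GPW24} obtain worst-case conditional expectations from a different set of axioms by convex duality.} Their proof, which is the only one we know of, turns a rule into an operator on $L^1$, shows that this operator is a continuous linear projection, and then invokes a representation theorem from the theory of conditional expectation operators (\citealp{P67}; \citealp{FKV12}). For non-negative risks, the operator must first be extended from an order interval to a linear space.

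In this paper, we prove the same theorem (Theorem \ref{th:main}) directly. Let $S$ be the total loss and $X$ the loss of one agent. We split $S$ into a small fraction of $X$, the remainder capped at a level $t$, and the excess over that cap. For this split, the axioms give a lower bound on the expected charge for $X$ on the event $\{S>t\}$. As the fraction shrinks, the bound tends to the expectation of $X$ on that event. Since the charges and the losses have the same sum, all these bounds are equalities, and this identifies CMRS. The only tools are dominated convergence and Dynkin's $\pi$-$\lambda$ theorem.

On the technical side, we borrow from two sources. From \citet{JKLW22} we take the preliminary step that merging makes allocations additive, which we prove again in full, and the idea of truncating at a constant, which they apply to $S$ itself. From capital allocation we take the principle that a linear functional touching a convex functional from below must be its derivative, when the latter exists; see \citet{K05}, and also \citet{D01}. Our contribution is to truncate a \emph{perturbation} of $S$, so that this principle replaces the operator theory.

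Section \ref{sec:setting} recalls the setting and the axioms. Section \ref{sec:char} states the results and compares the two arguments. The complete proofs are in Appendix \ref{app:proofs}.

\section{Risk Sharing Rules: Notation and Axioms}\label{sec:setting}

\subsection{Notation and Definitions}

The setting is that of \citet{JKLW22}. Fix any probability space $(\Omega,\mathcal F,\p)$. The set $\X$ of risks is either $L^1$, the integrable random variables, or $L^1_+$, the non-negative ones among them. Equalities, inequalities and measurability are understood up to null sets, and $\sup X$ is the essential supremum of $X$. We write $x\wedge y=\min\{x,y\}$, $x_+=\max\{x,0\}$, $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$.

There are $n\ge 3$ agents. Their initial risks form a vector $\XX=(X_1,\dots,X_n)\in\X^n$ with total $S^\XX=\sum_{i=1}^n X_i$. A \emph{risk sharing rule} $\mathbf A$ assigns to each $\XX\in\X^n$ an allocation $\mathbf A^\XX=(A_1^\XX,\dots,A_n^\XX)\in\X^n$ such that $\sum_{i=1}^n A_i^\XX=S^\XX$. The last condition is called \emph{full allocation}, and we say that agent $i$ \emph{pays} $A_i^\XX$. CMRS is given by
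\[
\mathbf A_{\rm cm}^\XX=\E\left[\XX\,|\,S^\XX\right],\qquad \XX\in\X^n.
\]
It is a risk sharing rule because conditional expectation is linear, preserves non-negativity, and satisfies $\E[S^\XX|S^\XX]=S^\XX$.

\subsection{The Four Axioms}

Each condition below is imposed for every $\XX\in\X^n$.

\begin{axiom}{AF}{Actuarial fairness}
On average, each agent pays her own loss: $\E[A_i^\XX]=\E[X_i]$ for $i\in[n]$.
\end{axiom}

\begin{axiom}{RF}{Risk fairness}
Nobody pays more than her worst-case loss: $A_i^\XX\le\sup X_i$ for $i\in[n]$.
\end{axiom}

\begin{axiom}{RA}{Risk anonymity}
Payments are functions of the realized total: $\mathbf A^\XX$ is measurable with respect to $\sigma(S^\XX)$.
\end{axiom}

For distinct $i,j\in[n]$, to \emph{merge $j$ into $i$} is to replace $(X_i,X_j)$ by $(X_i+X_j,0)$ and keep the other components of $\XX$.

\begin{axiom}{OA}{Operational anonymity}
A merger has no effect on outsiders: if $\mathbf Y$ results from $\XX$ by merging $j$ into $i$, then $A_\ell^{\mathbf Y}=A_\ell^\XX$ for $\ell\in[n]\setminus\{i,j\}$.
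\end{axiom}

\section{The Axiomatic Characterization}\label{sec:char}

One direction of the characterization is immediate. The random variable $\E[X_i|S^\XX]$ has mean $\E[X_i]$, is at most $\sup X_i$, and is $\sigma(S^\XX)$-measurable. It depends only on $X_i$ and $S^\XX$, neither of which changes when two other agents merge. Hence CMRS satisfies all four axioms.

\begin{theorem}[{\citealp[Theorem 1]{JKLW22}}]\label{th:main}
Let $n\ge3$, and let $\X$ be $L^1$ or $L^1_+$. Then CMRS is the unique risk sharing rule that satisfies Axioms AF, RF, RA and OA.
\end{theorem}

Axiom RA enters our proof only in its last line. The other three axioms already force actuarial fairness to hold conditionally on the total loss.

\begin{theorem}\label{th:cond}
Let $n\ge3$, and let $\X$ be $L^1$ or $L^1_+$. If a risk sharing rule $\mathbf A$ satisfies Axioms AF, RF and OA, then
\[
\E\left[\mathbf A^\XX\,|\,S^\XX\right]=\E\left[\XX\,|\,S^\XX\right]\qquad\mbox{for all }\XX\in\X^n.
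\]
\end{theorem}

The split behind Theorem \ref{th:cond} has an insurance interpretation. Agent 1 holds $X/k$ for a large integer $k$. Agent 2 holds the rest of the total $S$, but cedes the excess over $t$ to agent 3, a stop-loss reinsurer. Axiom RF caps the payment of agent 2 at $t$. On $\{S>t\}$, the reinsurer therefore covers at least the part of $S-t$ that agent 1 does not pay. Axiom AF fixes the reinsurer's expected payment, and so it limits how little agent 1 can pay on that event.

This argument removes three parts of the proof in \citet[Appendix B]{JKLW22}. Both proofs begin with an additive mapping $h$ that sends an agent's initial risk to her payment, for a fixed total $S$. First, the original proof shows that $h$ is $L^1$-continuous, is linear over $\R$, and fixes every $\sigma(S)$-measurable risk. We need none of these facts. Second, it cites a representation $h(X)=\E[ZX|S]$ and then shows that $Z=1$. We verify the definition of $\E[X|S]$ on the events $\{S>t\}$ instead. Third, for $\X=L^1_+$, it extends $h$ from $\{X:0\le X\le S\}$ to a cone and then to a linear space. Our split stays inside this order interval, so nothing has to be extended.

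For $\X=L^1_+$, our proof uses the non-negativity of payments, which is part of the definition of a rule in \citet{JKLW22}. Some authors permit negative payments for non-negative risks (e.g., \citealp{DKV24}). The next example shows that Theorem \ref{th:main} would fail under that convention, so every proof has to use this part of the definition.

\begin{example}
Let $\Omega$ consist of three equally likely points, write random variables as triples, and let $S_0=(0,1,2)$. If $\XX\in(L^1_+)^n$ has total $S_0$, then each $X_i$ has the form $(0,x_i,y_i)$, and we set $A_i^\XX=(x_i-y_i/2,\;y_i/2,\;y_i)$. For all other totals, use CMRS. Full allocation, AF and RF follow from $\sum_i x_i=1$, $\sum_i y_i=2$ and $x_i,y_i\ge0$. Axiom RA holds since $S_0$ separates the three points, and OA holds since $A_i^\XX$ depends only on $X_i$ and $S^\XX$. For the total $S_0$, however, an agent with risk $(0,0,2)$ pays $(-1,1,2)$, whereas under CMRS she pays $(0,0,2)$.
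\end{example}

\section{Conclusion}

The characterization of CMRS follows from one inequality for a three-agent split of the total loss. Each axiom has a clear role: OA makes payments additive, RF bounds the payment for a capped risk, and AF turns this bound into an inequality between expectations. Together they determine the conditional mean of each payment given the total, and RA makes the payment equal to that conditional mean.

\appendix

\section{Proofs in Section \ref{sec:char}}\label{app:proofs}

We start with Theorem \ref{th:cond}, from which Theorem \ref{th:main} follows at once.

\begin{proof}[Proof of Theorem \ref{th:cond}]
Fix $S\in\X$, and call a vector in $\X^n$ with total $S$ a \emph{pool}. The components of pools range over $D=\{X\in\X:S-X\in\X\}$, which is either $L^1$ or $\{X:0\le X\le S\}$.

\medskip\noindent\underline{Step 1: Payments are additive.}
Take distinct $i,j\in[n]$. In a pool $\XX$, merge every agent other than $i$ and $j$ into $j$. The resulting pool depends only on $X_i$, and by OA the payment of agent $i$ is unchanged. Thus $A_i^\XX=h_i(X_i)$ for some mapping $h_i:D\to\X$. By RF and AF, $h_i(0)$ is non-positive with mean zero, so $h_i(0)=0$.

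Let $X,Y,X+Y\in D$. Give $X$ to agent $i$, $Y$ to agent $j$, $S-X-Y$ to a third agent and $0$ to the rest, and then merge $j$ into $i$. By OA and full allocation, the combined payment of $i$ and $j$ is unchanged:
\[
h_i(X)+h_j(Y)=h_i(X+Y)+h_j(0)=h_i(X+Y).
\]
The choice $X=0$ shows that $h_1,\dots,h_n$ are all the same mapping $h$, which is therefore additive. Consequently, for $X\in D$ and $k\in\N$,
\begin{equation}\label{eq:basic}
h(X/k)=h(X)/k,\qquad\mbox{and}\qquad h(X)\ge0\ \mbox{ if }X\ge0.
\end{equation}
The inequality holds for $\X=L^1_+$ because $h$ takes values in $\X$, and for $\X=L^1$ because $-h(X)=h(-X)\le0$ by RF.

\medskip\noindent\underline{Step 2: The three-agent split.}
Let $X\in D$, let $k\in\N$, and let $t$ be a constant in $\X$. Then $Y=S-X/k$ lies in $\X$, and
\[
\big(X/k,\ Y\wedge t,\ (Y-t)_+,\ 0,\dots,0\big)
\]
is a pool. Agent 1 pays $h(X)/k$ by \eqref{eq:basic}, agent 2 pays at most $t$ by RF, and any agents beyond the third pay nothing. So agent 3 pays at least $S-t-h(X)/k$. By \eqref{eq:basic} she also pays at least $0$, and hence
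\[
h\big((Y-t)_+\big)\ \ge\ \big(S-t-h(X)/k\big)\id_{\{S>t\}}.
\]
By AF, the left side has mean $\E[(S-t-X/k)_+]$. Taking expectations and rearranging gives
\begin{equation}\label{eq:key}
\E\left[h(X)\id_{\{S>t\}}\right]\ \ge\ \E\left[\frac{(S-t)_+-(S-t-X/k)_+}{1/k}\right].
\end{equation}

\medskip\noindent\underline{Step 3: The limit.}
Suppose in addition that $\p(S=t)=0$. The quotient in \eqref{eq:key} is at most $|X|$ in absolute value, and on $\{S\ne t\}$ it tends to $X\id_{\{S>t\}}$ as $k\to\infty$. Dominated convergence yields
\[
\E\left[(h(X)-X)\id_{\{S>t\}}\right]\ge0\qquad\mbox{for all }X\in D.
\]
Apply this to the components of any pool $\XX$. The $n$ left sides add up to zero by full allocation, so each of them vanishes:
\begin{equation}\label{eq:tail}
\E\left[(A_i^\XX-X_i)\id_{\{S>t\}}\right]=0,\qquad i\in[n].
\end{equation}
If $\X=L^1_+$ and $t<0$, then \eqref{eq:tail} is just AF. Thus \eqref{eq:tail} holds for all $t\in\R$ except possibly the countably many with $\p(S=t)>0$, and by right-continuity in $t$ it holds for those too.

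The events $B$ with $\E[(A_i^\XX-X_i)\id_B]=0$ include $\Omega$ by AF, so they form a $\lambda$-system. By \eqref{eq:tail} it contains the $\pi$-system of events $\{S>t\}$, $t\in\R$, and hence all of $\sigma(S)$. This means that $\E[A_i^\XX|S]=\E[X_i|S]$. Since $S\in\X$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We verified in Section \ref{sec:char} that CMRS satisfies the four axioms. If a rule $\mathbf A$ satisfies them, then RA and Theorem \ref{th:cond} give $\mathbf A^\XX=\E[\mathbf A^\XX|S^\XX]=\E[\XX|S^\XX]$ for all $\XX\in\X^n$.
\end{proof}

\begin{remark}
The proofs apply without change to $\X=L^q$ and $\X=L^q_+$ for $q\in[1,\infty]$, because the split in Step 2 and conditional expectations stay within these sets.
\end{remark}

\begin{remark}
The characterization of conditional expectation in \citet[Theorem 2]{JKLW22}, on which the original proof is built, also follows. Let $S\in L^1$, and let $\phi:L^1\to L^1(\Omega,\sigma(S),\p)$ be additive, monotone and mean-preserving, with $\phi(S)=S$ and $\phi(t)=t$ for $t\in\R$. On pools, the payments $A_i^\XX=\phi(X_i)$ satisfy full allocation, AF, RF and \eqref{eq:basic} with $h=\phi$. Steps 2 and 3 use nothing else, so $\phi(X)=\E[\phi(X)|S]=\E[X|S]$ for all $X\in L^1$.
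\end{remark}

\end{document}
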